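\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{R}\mathrm{P}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{The entropy of random real algebraic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hilbert's 16th problem asks for the isotopy types of real plane curves of degree $d$. There are $e^{\Theta(d^2)}$ of them. We determine how many are seen by a random curve drawn from the Kostlan distribution. There is a constant $h>0$ such that almost all of the probability is carried by $e^{(h+o(1))d}$ types, each of probability $e^{-(h+o(1))d}$. The most likely type is far more likely than a typical one: its probability is $e^{-\Theta(d/\log d)}$. The $e^{(h-\eps)d}$ most likely types together still have probability only $e^{-\Theta(d/\log d)}$.

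The plane is exceptional. In dimension $n\geq3$ we show that the arrangement of the components of a Kostlan hypersurface has entropy $o(d^{n/2})$. For every singularity type $W$, in every dimension, the isotopy type of the type-$W$ singular locus has entropy $O(d^{n/2})$.
\end{abstract}

\maketitle

\section{Introduction}

The first part of Hilbert's 16th problem asks how the ovals of a smooth real curve of degree $d$ can be arranged in $\RP^2$. Orevkov and Kharlamov \cite{OK} showed that the number of arrangements is $e^{\Theta(d^2)}$, so no list is to be expected. Following a suggestion of Sarnak, one asks instead for the arrangement of a random curve; see \cite{LL}. The object of study is then a probability distribution on isotopy types. In degree six it has been explored experimentally \cite{KKPSS}.

Two kinds of results are known about this distribution in large degree. The first kind says that complicated types are rare. Gayet and Welschinger \cite{GW} proved this for nearly maximal curves, and Ancona \cite{An} for nearly maximal hypersurfaces in any real projective manifold. Diatta and Lerario \cite{DL} proved that a Kostlan hypersurface is usually isotopic to one of degree $O(\sqrt{d\log d})$. Breiding, Keneshlou and Lerario \cite{BKL} extended this to arbitrary singular loci, motivated by the fact that only few types occur with significant probability. For curves, these results bound the number of such types by $e^{O(d\log d)}$.

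The second kind concerns statistics of individual components. Nazarov and Sodin \cite{NS} proved a law of large numbers for the number of ovals. Sarnak and Wigman \cite{SW} found limiting frequencies of finite nestings for random band-limited functions. Large ovals and deep nests are studied in \cite{BG,BMW,KB}.

As far as we know, none of these results gives an exponential lower bound for the number of typical types, or determines the probability of a typical type or of the most likely one. In this article we find the number of typical types and their probabilities up to a factor $e^{o(d)}$. We also find the probability of the most likely type up to a constant in the exponent.

The difficulty is that an isotopy type forgets where the ovals are. A random curve has of the order of $d$ ovals, most of them small. If the small nests all lay in one region of the complement, the type would record only how many nests there are of each kind, and this is very little information. We show that this is what happens in dimension $n\geq3$. In the plane, the sign of a random polynomial behaves like critical percolation \cite{BG}, so there are ovals at all scales. They tie the small nests into a hierarchy which remembers a positive amount of information per unit area. The hierarchy can be destroyed at a subexponential price, and this produces exceptionally likely types.

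\subsection{The Kostlan distribution}
A Kostlan polynomial of degree $d$ is
\[
P(x_0,\dots,x_n)=\sum_{|\alpha|=d}\xi_\alpha\sqrt{\frac{d!}{\alpha_0!\cdots\alpha_n!}}\;x^\alpha ,
\]
where the $\xi_\alpha$ are independent standard Gaussians. Its law is invariant under $O(n+1)$. We always give $S^n$ and $\RP^n$ the round metric of radius $\sqrt d$, and we put $f(x)=P(x/\sqrt d)$. In this metric $f$ varies on the unit scale, and $\RP^2$ has area $2\pi d$.

\subsection{Isotopy types}
A smooth curve in $\RP^2$ consists of ovals, together with one pseudo-line if $d$ is odd. Each oval bounds a disc, its interior. The \emph{parent} of an oval is the innermost oval surrounding it, if there is one. This makes the set of ovals a rooted forest. Two curves of degree $d$ are isotopic if and only if their forests are isomorphic. All forests below are rooted and are considered up to isomorphism.

\begin{definition}
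We write $T_d$ for the forest of a Kostlan curve of degree $d$, and $\pi_d(T)=\PP(T_d=T)$. For $k\geq1$ we write $M_d(k)$ for the largest probability of a set of at most $k$ isotopy types.
\end{definition}

\subsection{Organization of the article}
Section \ref{sec:main} states the results. Section \ref{sec:codes} collects elementary facts on codes, and Section \ref{sec:fields} compares Kostlan polynomials with two simpler Gaussian fields. Section \ref{sec:BF} constructs the constant $h$ and proves that it is positive. Sections \ref{sec:AEP} and \ref{sec:likely} prove the theorems on curves, and Section \ref{sec:higher} treats higher dimensions.

\section{Main Results}\label{sec:main}

We write $H(X)$ for the Shannon entropy of a discrete random variable $X$, with natural logarithms.

\subsection{Main Result 1: Equipartition}
Our first result is a Shannon--McMillan theorem for isotopy types.

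\begin{theorem}[Equipartition of isotopy types]\label{thm:AEP}
There is a constant $0<h<\infty$ such that
\[
-\frac1d\log\pi_d(T_d)\longrightarrow h\qquad\text{in $L^1$, as }d\to\infty .
\]
In particular $H(T_d)=(h+o(1))d$, and for $0<\eps<h$,
\[
M_d\big(e^{(h+\eps)d}\big)\to1,\qquad M_d\big(e^{(h-\eps)d}\big)\to0 .
\]
\end{theorem}

The constant is $h=2\pi h_0$, where $h_0$ is the entropy per unit area of the forest of the Bargmann--Fock field (Proposition \ref{prop:limit}). We do not compute its value.

\subsection{Main Result 2: The most likely types}
The second result gives the order of $\log M_d(k)$ in the whole range below the threshold.

\begin{theorem}[The most likely isotopy types]\label{thm:likely}
For every $0<\eps<h$ there are $c,C>0$ such that, for all large $d$ and all $1\leq k\leq e^{(h-\eps)d}$,
\[
e^{-Cd/\log d}\leq M_d(k)\leq e^{-cd/\log d}.
\]
In particular $\max_T\pi_d(T)=e^{-\Theta(d/\log d)}$.
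\end{theorem}

Since $\max\pi_d^2\leq\sum\pi_d^2\leq\max\pi_d$, two independent Kostlan curves are isotopic with probability $e^{-\Theta(d/\log d)}$. A numerical experiment therefore needs $e^{\Theta(d/\log d)}$ samples before it sees any type twice.

\subsection{Main Result 3: Higher dimensions}
The \emph{arrangement} of a smooth hypersurface in $S^n$ is the tree whose vertices are the components of the complement and whose edges are the components of the hypersurface. As in \cite{BKL}, a \emph{singularity type} is an $O(n+1)$-invariant semialgebraic set $W\subseteq J^r(S^n,\R^m)$. The \emph{type-$W$ singular locus} of a map $p$ is $(j^rp)^{-1}(W)$.

\begin{theorem}[Entropy in higher dimensions]\label{thm:higher}
\leavevmode
\begin{enumerate}
\item For $n\geq3$, the arrangement of a Kostlan hypersurface of degree $d$ in $S^n$ has entropy $o(d^{n/2})$. Hence $e^{o(d^{n/2})}$ arrangements carry probability $1-o(1)$.
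\item Let $W$ be a singularity type, and let $p$ consist of $m$ independent Kostlan polynomials of degree $d$. The type-$W$ singular locus of $p$, up to topological ambient isotopy, has entropy $O(d^{n/2})$.
\end{enumerate}
\end{theorem}

By Theorem \ref{thm:AEP}, the order in (2) is attained for plane curves. For $n\geq3$ the isotopy type of a hypersurface is finer than its arrangement. We do not decide whether its entropy is of order $d^{n/2}$.

\section{Forests and codes}\label{sec:codes}

The letters $c,C$ denote positive constants that may change from line to line. We write $|T|$ for the number of vertices of a forest. The \emph{subtree} of a vertex consists of the vertex and all its descendants. The \emph{size} of the vertex is the number of vertices in its subtree. There are at most $4^k$ forests with $k$ vertices.

A \emph{code} on a countable set is a function $\mathfrak l$ with values in $[0,\infty]$ such that $\sum e^{-\mathfrak l}\leq1$. Its values are called \emph{lengths}. The \emph{information} of a discrete random variable $X$ with law $p$ is $I(X)=-\log p(X)$, so that $H(X)=\E I(X)$. The next lemma is standard; see \cite{CT} for background and \cite{CS} for the use of codes to study unlabeled random graphs.

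\begin{lemma}\label{lem:code}
If $X$ is a function of $Y$ and $\mathfrak l$ is a code, then $H(X)\leq\E\,\mathfrak l(Y)$ and $\E(I(X)-\mathfrak l(Y))^+\leq1$.
\end{lemma}

\begin{proof}
We have $I(X)\leq I(Y)$ and $\E e^{I(Y)-\mathfrak l(Y)}\leq1$. Apply Jensen's inequality and the bound $x^+\leq e^x$.
\end{proof}

Codes can be used in succession, each one depending on the data already recorded, and then the lengths add. We use three of them.
\begin{itemize}
\item An integer $k\geq0$ can be recorded with length $2\log(k+2)$.
\item A forest $T$ can be recorded with length $3(|T|+1)$.
\item For fixed $0<p\leq\frac12$, a subset $S$ of a known finite set $S'$ can be recorded with length at most $|S|\log(1/p)+2p|S'|$. This comes from the Bernoulli measure with parameter $p$.
\end{itemize}

\begin{lemma}[Gluing]\label{lem:glue}
Let $T_1,\dots,T_m$ be disjoint subforests of $T$, each closed under taking descendants. Let $s$ be the number of vertices of $T$ that are roots of some $T_i$ or belong to no $T_i$. Then $T$ is determined by $T_1,\dots,T_m$ and a record of length at most $(s+2)\log(s+2)$.
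\end{lemma}

\begin{proof}
These $s$ vertices form a set closed under taking ancestors. Number them, starting with the roots of $T_1,\dots,T_m$ in a fixed canonical order. Record $s$ and the parent function, for which there are at most $(s+1)^s$ possibilities.
\end{proof}

\section{Gaussian fields and polynomials}\label{sec:fields}

Let $Q_R$ be the closed square of side $R$ centered at the origin. For a function $u$ and a square $Q$, let $T_u(Q)$ be the forest of the ovals of $\{u=0\}$ contained in $Q$. This set of ovals is closed under taking descendants.

\subsection{Stability}
Let $\kappa(u,Q)$ be the smallest of the following quantities: $|u|+|\nabla u|$ on $Q$, $|u|+|\partial_eu|$ along each edge $e$, and $|u|$ at the corners. Suppose that $|u-u'|+|\nabla u-\nabla u'|<\kappa(u,Q)$ on $Q$. Along the segment from $u$ to $u'$, the zero set stays regular, stays transversal to the edges, and avoids the corners. So an isotopy of $Q$ carries $\{u>0\}$ to $\{u'>0\}$. We then say that $u$ and $u'$ have \emph{the same picture} in $Q$. In particular $T_u(Q)=T_{u'}(Q)$. If the inequality also holds for a smaller concentric square, the isotopy can be chosen to preserve that square.

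\begin{lemma}\label{lem:stable}
Let $R\geq1$, and let $u$ be a smooth random function on $Q_{R+4}$. Suppose that the density of $(u(x),\nabla u(x))$ is at most $C_0$ for every $x$, and that $\E\|u\|_{C^2(q)}^2\leq C_0$ for every unit square $q$. Then $\PP(\kappa(u,Q_R)<\eps)\leq CR^2\eps^{1/2}$, where $C$ depends only on $C_0$.
\end{lemma}

\begin{proof}
Assume $\eps<1$ and fix a unit square. Outside probability $C\eps^{1/2}$, the $C^2$ norm on its $1$-neighborhood is at most $K=\eps^{-1/4}$. If $|u|+|\nabla u|<\eps$ at some point of the square, then $|u|+|\nabla u|<C\eps$ on a disc of radius $\eps/K$. The expected area of the set where the latter holds is $O(\eps^3)$. So this event has probability $O(K^2\eps)=O(\eps^{1/2})$. Edges and corners are treated in the same way. Now sum over unit squares.
\end{proof}

\subsection{The Bargmann--Fock field}
This is the stationary Gaussian field
\[
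\Phi(x)=e^{-|x|^2/2}\sum_\alpha\xi_\alpha\frac{x^\alpha}{\sqrt{\alpha!}},\qquad \E\,\Phi(x)\Phi(y)=e^{-|x-y|^2/2}.
\]
It is mixing, since its covariance tends to zero. Until Section \ref{sec:higher} we work in $\R^2$. We write $T(Q)=T_\Phi(Q)$, and $N(U)$ for the number of critical points of $\Phi$ in $U$. We use the following known results.

\begin{itemize}
\item[(F1)] (Beffara and Gayet \cite{BG}; see also \cite{RV}.) For fixed $a>1$, the probability that $\Phi>0$ on a simple closed curve in $Q_{ar}$ surrounding $Q_r$ is bounded below uniformly in $r\geq1$. Moreover, there is $0<\gamma\leq1$ such that, for $1\leq r\leq R$, a path of constant sign joins $Q_r$ to $\partial Q_R$ with probability at most $C(r/R)^\gamma$. If there is no such path, then almost surely an oval in $Q_R$ surrounds $Q_r$.
\item[(F2)] (Kac--Rice, and \cite[Theorem 1.3]{AGLS}.) There is $\mu<\infty$ with $\E N(U)=\mu\,\mathrm{area}(U)$, and $\mathrm{Var}\,N(Q_R)\leq CR^2$ for $R\geq1$.
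\item[(F3)] (Nazarov and Sodin \cite{NS}.) There is $\nu>0$ such that $|T(Q_R)|/R^2\to\nu$ in $L^1$.
\item[(F4)] (Pitt \cite{Pi}; see \cite[Lemma 2.1]{DRRV} for continuous fields.) For a centered Gaussian field with nonnegative covariance, increasing events are positively correlated.
\end{itemize}

For an oval $v$, choose a local extremum $x_v$ in the nodal domain whose outer boundary is $v$. Then $v$ is the innermost oval surrounding $x_v$. In particular $v\mapsto x_v$ is injective, and $|T(Q)|\leq N(Q)$.

Call an oval \emph{$r$-fat} if its interior contains a disc of radius $r$. The forest $T(Q_R)$ has at most $R^2/r^2$ roots that are $r$-fat. Let $Y(R,r)$ be the number of critical points in $Q_R$ that are not surrounded by an $r$-fat oval contained in $Q_R$. At most $Y(R,r)$ vertices of $T(Q_R)$ lie outside the subtrees of the $r$-fat roots. Put $\beta=\gamma/4$.

\begin{lemma}[Most ovals lie in a few trees]\label{lem:fat}
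For $1\leq r\leq R$ we have $\E Y(R,r)\leq CR^2(r/R)^{2\beta}$. The expected number of roots of $T(Q_R)$ is at most $CR^{2-\beta}$.
\end{lemma}

\begin{proof}
Let $q$ be a unit square at distance $t$ from $\partial Q_R$. By (F1), it is surrounded by an $r$-fat oval in $Q_R$ outside probability $C\min(1,(r/t)^\gamma)$. By (F2) and Cauchy--Schwarz, it contributes at most $C\min(1,(r/t)^{\gamma/2})$ to $\E Y$. Summing over a cover by unit squares gives the first claim. The number of roots is at most $R+Y(R,\sqrt R)$, which gives the second.
\end{proof}

\subsection{A field of finite range}
From now on $L=\log d$, and $d$ is large. We truncate a white noise representation of $f$, as is done for planar fields in \cite{MV}.

\begin{lemma}\label{lem:range}
There is a constant $b\geq1$ such that $f$ can be coupled with a smooth, centered, $O(3)$-invariant Gaussian function $\tilde f$ on $S^2$, of the same parity as $f$, with the following properties.
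\begin{enumerate}
\item The covariance of $\tilde f$ vanishes at points whose distance in $\RP^2$ is at least $b\sqrt L$. It is nonnegative at points whose distance in $S^2$ is at most $b\sqrt L$.
\item $\PP(\|f-\tilde f\|_{C^1}>d^{-50})\leq e^{-d}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a unit vector $x\in\R^3$ and $z\in S^5\subset\mathbb C^3$, put $k_x(z)=\binom{d+2}2^{1/2}(x\cdot z)^d$. With respect to the uniform probability measure on $S^5$ we have $\int k_x\bar k_y=(x\cdot y)^d$. Hence $\int\mathrm{Re}\,k_x\,dW_1+\int\mathrm{Im}\,k_x\,dW_2$ is a Kostlan polynomial, where $W_1,W_2$ are independent white noises.

Let $\chi$ be a smooth cutoff equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Let $a$ be a large constant. Define $f_1$ by the same integrals, with $k_x(z)$ multiplied by $\chi\big(d(1-|x\cdot z|^2)/(aL)\big)$. This changes the kernel, and its $x$-derivatives of order at most $4$, by at most $d^{C-a/2}$. We choose $a$ so that this is at most $d^{-300}$. The new kernel is supported where the Fubini--Study distance from $[z]$ to $[x]$ is at most $2\sqrt{aL/d}$. So, in our metric, the covariance of $f_1$ vanishes at projective distance greater than $4\sqrt{aL}$. At spherical distance at most $4\sqrt{aL}$ it is at least $-d^{-299}$.

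Let $\psi\geq0$ be a smooth cutoff with bounded derivatives, equal to $1$ on $[0,5\sqrt{aL}]$ and to $0$ beyond $6\sqrt{aL}$. With an independent white noise $W_3$ on $S^2$, put
\[
\tilde f(x)=f_1(x)+d^{-100}\int_{S^2}\big[\psi(\mathrm{dist}(x,y))+(-1)^d\psi(\mathrm{dist}(-x,y))\big]\,dW_3(y).
\]
The added term satisfies (1) with $b=12\sqrt a$. Its covariance is at least $d^{-200}$ up to spherical distance $4\sqrt{aL}$. So $\tilde f$ satisfies (1). By Sobolev's inequality $\E\|f-\tilde f\|_{C^1}^2\leq d^{-180}$, and Gaussian concentration gives (2).
\end{proof}

\subsection{Local comparison}
A \emph{square of side $R$} in $\RP^2$ is a rotated image of $Q_R$ under the chart $x\mapsto[\sqrt d:x]$. In this chart
\begin{equation}\label{eq:chart}
f(x)=\Big(1+\frac{|x|^2}d\Big)^{-d/2}\sum_{|\alpha|\leq d}c_{|\alpha|}\,\xi_\alpha\frac{x^\alpha}{\sqrt{\alpha!}},\qquad c_k^2=\prod_{i<k}\Big(1-\frac id\Big).
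\end{equation}

\begin{lemma}\label{lem:compare}
Fix $A$. Let $Q$ be a square of side $1\leq R\leq L^A$, and let $u$ be $f$ or $\tilde f$.
\begin{enumerate}
\item Outside probability $d^{-5}$, we have $\kappa(u,Q)\geq d^{-30}$, and $\{u=0\}\cap Q$ has at most $R^4L^5$ components.
\item One can couple $u$ with $\Phi$ so that, outside probability $d^{-1/2}$, they have the same picture in $Q$. The isotopy can be required to preserve a given concentric square of side at least $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:stable}, both $f$ and $\Phi$ have $\kappa\geq d^{-20}$ on the squares in question, outside probability $d^{-9}$. By Lemma \ref{lem:range}(2) it is therefore enough to treat $u=f$.

Let $D=\lceil R^2L^2\rceil$. In both series, the terms of degree greater than $D$ have expected $C^1(Q)$ norm at most $e^{-D}$. So, outside probability $d^{-8}$, each function has the same picture as the polynomial formed by the terms of degree at most $D$. By Harnack and B\'ezout this picture has at most $D^2$ ovals and $2D$ arcs, which proves (1).

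The two polynomials have $O(D^2)$ independent Gaussian coefficients, and corresponding variances have ratio $1+O(D^2/d)$. Their laws are thus at total variation distance $O(D^4/d)$. This proves (2).
\end{proof}

\begin{lemma}\label{lem:pack}
Fix $A$, and let $1\leq w\leq R\leq L^A$. There are $m$ squares of side $R$ in $\RP^2$, at mutual distance at least $w$, whose complement is covered by $O(dw/R)$ unit squares. In particular $mR^2=2\pi d\,(1+O(w/R))$.
\end{lemma}

\begin{proof}
Take the Voronoi cells of a maximal $d^{1/4}$-separated set. On each cell, the chart based at its center distorts lengths by a factor $1+O(d^{-1/2})$. Place squares at the points of a grid of spacing $R+2w$ in this chart, aligned with its axes. They differ from the Euclidean squares by $o(1)$. Discard those within distance $w$ of the boundary of the cell. This loses a fraction $O(Rd^{-1/4})=O(w/R)$ of the area.
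\end{proof}

\section{The entropy of the Bargmann--Fock field}\label{sec:BF}

For a square $Q\subset\R^2$ we write $I(Q)=I(T(Q))$ and $H(Q)=H(T(Q))$. The entropy $H(Q)$ is finite by Lemma \ref{lem:code} and (F2).

\subsection{Existence}

\begin{lemma}\label{lem:sub}
Let $R\geq2$ and $1\leq r\leq R$. Let $Q^1,\dots,Q^m$ be a grid of $m=\lfloor R/r\rfloor^2$ squares of side $r$ in $Q_R$. Then
\[
\E\Big(I(Q_R)-\sum_iI(Q^i)\Big)^+\leq C\big(R^2r^{-\beta}+R^2-mr^2\big)\log R .
\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:glue} to the forests $T(Q^i)\subseteq T(Q_R)$. Let $v$ be an oval counted by $s$. Either $x_v$ lies outside the grid, or $x_v$ lies in some $Q^i$ and is not surrounded by a $\sqrt r$-fat oval of $Q^i$, or $v$ is a $\sqrt r$-fat root of some $T(Q^i)$. By Lemma \ref{lem:fat},
\[
\E s\leq\mu(R^2-mr^2)+Cmr^{2-\beta}.
\]
Also $\E s^2\leq\E N(Q_R)^2\leq CR^4$. Separating the cases $s\leq R^{10}$ and $s>R^{10}$, we get
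\[
\E\big[(s+2)\log(s+2)\big]\leq C(1+\E s)\log R+CR^{-5}\,\E s^2 .
\]
Record each $T(Q^i)$ with length $I(Q^i)$, and apply Lemma \ref{lem:code}.
\end{proof}

\begin{proposition}\label{prop:limit}
There is a constant $0\leq h_0<\infty$ such that $I(Q_R)/R^2\to h_0$ in $L^1$.
\end{proposition}

\begin{proof}
Put $a_j=H(Q_{2^j})/4^j$. Lemma \ref{lem:sub} with $R=2r$ gives $a_{j+1}\leq a_j+C(j+1)2^{-\beta j}$. The errors are summable, so $a_j$ converges to some $h_0\geq0$.

Fix $k$. For large $R$, apply Lemma \ref{lem:sub} with $r$ a power of two comparable to $\sqrt R$. Then halve the squares repeatedly, down to side $2^k$. This bounds $I(Q_R)$ by the sum of the informations of a grid of squares of side $2^k$, plus a nonnegative error of expectation at most $(\eps_k+o(1))R^2$, where $\eps_k\to0$. By the ergodic theorem, that sum divided by $R^2$ tends to $a_k$ in $L^1$. Letting $k\to\infty$ gives $\E(I(Q_R)/R^2-h_0)^+\to0$.

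Finally, apply Lemma \ref{lem:sub} to a square of side $2^j\asymp R^2$ and a grid of side $R$. This gives $a_j\leq H(Q_R)/R^2+o(1)$. So $\liminf\E I(Q_R)/R^2\geq h_0$, and the convergence in $L^1$ follows.
\end{proof}

\subsection{Positivity}

\begin{proposition}\label{prop:positive}
We have $h_0>0$.
\end{proposition}

We attach an integer $X$ to every square of a grid of large side $\ell$. We show that its entropy is unbounded as $\ell\to\infty$. We then show that all these integers can be read off the forest with the help of a bounded amount of information per square.

Let $\Lambda_j=Q_{\theta^j\ell}$ for $1\leq j\leq4$. By (F1) we can fix $\theta\leq\frac14$ so that, for large $\ell$ and each $j\leq 3$, an oval in $\Lambda_j$ surrounds $\Lambda_{j+1}$ with probability at least $0.95$. Put
\[
t=\tfrac12\nu\theta^8\ell^2,\qquad t_1=2\nu\theta^6\ell^2,
\]
and let $\tau\in[t_1,2t_1]$ be an integer. The ovals in $\Lambda_1$ that surround $\Lambda_4$ are nested, and we call them \emph{the chain}. Suppose that the chain has a member of size in $[t,\tau)$ and a member of size in $[\tau,\ell^3]$. Then we let $X$ be the least size that is at least $\tau$ in the chain. Otherwise we put $X=0$.

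By (F3), with probability $1-o(1)$, any oval in $\Lambda_3$ surrounding $\Lambda_4$ has size in $[t,t_1)$, and any oval in $\Lambda_1$ surrounding $\Lambda_2$ has size in $[2t_1,\ell^3]$. Hence $\PP(X\neq0)\geq0.8$ for large $\ell$, whatever $\tau$ is.

\begin{lemma}\label{lem:anti}
For every $M$ and all large $\ell$, there is a choice of $\tau$ with $H(X)\geq M$.
\end{lemma}

\begin{proof}
Since $\PP(X\neq0)\geq0.8$, it suffices to make $\sup_{x\neq0}\PP(X=x)$ arbitrarily small.

\emph{Step 1: switching one oval.} Write $\Phi=\varphi\cdot(u+\eta)$, where $\varphi=e^{-|x|^2/2}$ and $\eta=\Phi(0)$. The function $u$ is independent of $\eta$. Almost surely it is a Morse function with distinct critical values, since this holds for almost every linear perturbation of any smooth function. By Lemma \ref{lem:stable} and Borel--Cantelli, almost surely
\begin{equation}\label{eq:far}
|\Phi(x)|+|\nabla\Phi(x)|\geq|x|^{-11}\quad\text{for all large }|x|.
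\end{equation}
It follows that $u$ has finitely many critical points with value in any bounded interval. With positive probability $u$ has a local extremum. So there are disjoint closed intervals $J,J'$ with rational endpoints for which the following event $\mathcal A$ has probability $p>0$:
\begin{quote}
We have $\eta\in J\cup J'$. Exactly one critical point of $-u$ has its value in the convex hull of $J\cup J'$. It is a nondegenerate extremum, and its value lies strictly between $J$ and $J'$.
\end{quote}

\emph{Step 2: many switches.} Fix a large integer $k$. Choose $z_1,\dots,z_k\in\frac12\Lambda_4$ at mutual distances at least $c_k\ell$. Put $\eta_i=\Phi(z_i)$ and $g=\Phi-\E[\Phi\mid\eta_1,\dots,\eta_k]$. Then $g$ is independent of $(\eta_i)$, and the law of $(\eta_i)$ tends in total variation to the standard Gaussian law as $\ell\to\infty$.

Let $\varphi_i$ be $\varphi(\cdot-z_i)$ times a cutoff that equals $1$ on $B(z_i,\sqrt\ell)$ and is supported in $D_i=B(z_i,2\sqrt\ell)$. The discs $D_i$ are disjoint and lie in $\Lambda_4$. The function $\Psi=g+\sum\eta_i\varphi_i$ satisfies $\|\Psi-\Phi\|_{C^2}\leq e^{-\ell/3}\sum|\eta_i|$. By Lemma \ref{lem:stable}, with probability $1-o(1)$ the chains of $\Psi$ and $\Phi$ have the same sizes.

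Call $i$ \emph{active} if $\eta_i\in J\cup J'$ and the following holds. As $s$ runs through the convex hull of $J\cup J'$, the zero set of $g+s\varphi_i$ changes only by an isotopy supported in $D_i$ and by the birth or death of one empty oval, at a value of $s$ strictly between $J$ and $J'$. The last condition involves only $g$.

Suppose that $\Phi(z_i+\cdot)\in\mathcal A$. We claim that $i$ is then active, apart from an event of probability $o(1)$. On $D_i$, the function $g+s\varphi_i$ differs from $\Phi+(s-\eta_i)\varphi(\cdot-z_i)$ by $O(e^{-\ell/4})$ in $C^2$, with probability $1-o(1)$. By \eqref{eq:far}, it has no singular zero in $D_i$ outside a ball around $z_i$, whose random radius has a law independent of $\ell$. Inside that ball, the single nondegenerate bifurcation persists under small $C^2$ perturbations. This proves the claim. By mixing and Chebyshev's inequality, at least $pk/2$ indices are active, outside probability $4/(pk)+o(1)$.

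\emph{Step 3: conclusion.} At a cost $o(1)$, treat the $\eta_i$ as independent. Condition on $g$, on the set of active indices, and on the $\eta_i$ at the other indices. The number $S\leq k$ of switched ovals that are present is a sum of independent Bernoulli variables, one for each active index. Their parameters are bounded away from $0$ and $1$. So, if there are at least $pk/2$ active indices, $S$ takes any given value with probability at most $C/\sqrt k$.

The curves of the chain of $\Psi$ avoid $\Lambda_4$, so they depend only on $g$. Their sizes are $n_1+S<n_2+S<\cdots$, where the $n_j$ are fixed by the conditioning. Suppose that no size in the chain is within $k$ of $\tau$. Then a nonzero $X$ equals $S+\min\{n_j:n_j\geq\tau\}$.

The length of the chain is at most the number of zeros of $\Phi$ on a segment of length $\ell$, which has expectation $O(\ell)$. There are $t_1\asymp\ell^2$ possible values of $\tau$. For one of them, the probability that some size is within $k$ of $\tau$ is $O(k/\ell)$. For this $\tau$ we obtain
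\[
\sup_{x\neq0}\PP(X=x)\leq\frac C{\sqrt k}+\frac4{pk}+o(1)\qquad(\ell\to\infty).
\]
Since $k$ was arbitrary, the lemma follows.
\end{proof}

Now divide $Q=Q_{2^K\ell}$ into $m=4^K$ squares $B$ of side $\ell$. Let $X_B$ be the translate of $X$ to the center of $B$.

\begin{lemma}\label{lem:recover}
There is a constant $C_*$, independent of $\ell$, $\tau$ and $K$, such that
\[
H\big((X_B)_B\big)\leq H(Q)+C_*m .
\]
\end{lemma}

\begin{proof}
Record $T(Q)$ with length $I(Q)$, and identify its ovals with the vertices of a fixed representative of this forest. A \emph{marker} is a vertex of size at least $t$ all of whose children have size less than $t$. Distinct markers have disjoint subtrees. Let $\mathcal M(v)$ be the set of markers in the subtree of $v$. It is nonempty exactly when $v$ has size at least $t$. Any two of the sets $\mathcal M(v)$ are nested or disjoint. So a set of $a$ markers contains at most $2a$ distinct nonempty sets $\mathcal M(v)$.

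For a dyadic subsquare $D$ of side $2^j\ell$, let $\mathcal S(D)$ be the set of markers contained in $D$. Since $t\asymp\ell^2$, we have
\[
\E|\mathcal S(D)|\leq\E N(D)/t\leq C4^j .
\]
The set $\mathcal S(D)$ is the union of the sets $\mathcal M(v)$ over the roots $v$ of $T(D)$ of size at least $t$. Let $\rho(D)$ be the number of these roots. Separating the $2^{j/2}\ell$-fat roots from the others, Lemma \ref{lem:fat} gives
\[
\E\rho(D)\leq2^j+t^{-1}\,\E Y(2^j\ell,2^{j/2}\ell)\leq C4^j2^{-\beta j}.
\]

We record the sets $\mathcal S(D)$ from the top down. The set $\mathcal S(Q)$ consists of all markers and is known. Suppose that $\mathcal S(D')$ is known, where $D'$ is the dyadic parent of $D$. To specify $\mathcal S(D)$ we choose $\rho(D)$ of the at most $2|\mathcal S(D')|$ sets $\mathcal M(v)\subseteq\mathcal S(D')$. We use the subset code with $p=2^{-j-1}$. Its expected length is at most $C(j+1)4^j2^{-\beta j}$. There are $m4^{-j}$ squares of this side, so the total over all $j$ is at most $Cm$.

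Finally, for each $B$, record either that $X_B=0$, or a marker $v\in\mathcal S(B)$ in the subtree of a chain member of size in $[t,\tau)$. This has expected length $\E\log(1+|\mathcal S(B)|)\leq C$. In the second case $X_B$ is the size of the first ancestor of $v$ whose size is at least $\tau$. So the record determines every $X_B$, and Lemma \ref{lem:code} applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:positive}]
The field $\Phi$ is the convolution of white noise with $\sqrt{2/\pi}\,e^{-|x|^2}$. Cut this kernel off smoothly between the radii $\ell/8$ and $\ell/4$, and define $\tilde X_B$ from the resulting field. The $\tilde X_B$ are independent. By Lemma \ref{lem:stable}, $\PP(\tilde X_B\neq X_B)\leq1/\ell$ for large $\ell$. Both variables take at most $\ell^3+1$ values. By Fano's inequality, $H(\tilde X_B\mid X_B)$ and $H(X_B\mid\tilde X_B)$ are at most $\frac12$ for large $\ell$. Therefore
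\[
H\big((X_B)_B\big)\geq\sum_B\big(H(\tilde X_B)-H(\tilde X_B\mid X_B)\big)\geq m\,(H(X)-1).
\]
By Lemma \ref{lem:anti} we can fix $\ell$ and $\tau$ with $H(X)\geq C_*+2$. Lemma \ref{lem:recover} then gives $H(Q)\geq m$ for every $K$. Hence $h_0\geq\ell^{-2}$.
\end{proof}

\section{Proof of the equipartition theorem}\label{sec:AEP}

Put $h=2\pi h_0$. We first describe a typical curve efficiently.

\begin{proposition}\label{prop:upper}
We have $\E(I(T_d)-hd)^+=o(d)$.
\end{proposition}

\begin{proof}
Let $R=L^A$ with $A=2/\beta\geq8$. Take squares $Q^1,\dots,Q^m$ from Lemma \ref{lem:pack} with $w=1$. The function
\[
\mathfrak l(T)=\log2+\min\big\{-\log\PP(T(Q_R)=T),\ 3(|T|+1)\big\}
\]
is a code on forests. By Lemma \ref{lem:glue}, $T_d$ is determined by a record of length at most
\[
\mathfrak L=\sum_i\mathfrak l(T_f(Q^i))+(s+2)\log(s+2).
\]
By Harnack's bound, $s\leq d^2$ and $\mathfrak L\leq Cd^2L$.

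Let $\mathcal G$ be the event that the conclusion of Lemma \ref{lem:compare}(1) holds for all the $Q^i$ and for the unit squares covering their complement. Then $\PP(\mathcal G^c)\leq Cd^{-4}$, so $\mathcal G^c$ contributes $o(1)$ to $\E\,\mathfrak L$.

On $\mathcal G$, at most $CdL^5/R$ ovals lie in none of the $Q^i$, and each $T_f(Q^i)$ has at most $R^4L^5$ vertices. Lemma \ref{lem:compare}(2) therefore lets us transfer expectations from $\Phi$, with an error $o(1)$ per square. Proposition \ref{prop:limit} and Lemma \ref{lem:fat} give
\[
\E\big[1_{\mathcal G}\,(\mathfrak l(T_f(Q^i))-h_0R^2)^+\big]=o(R^2),\qquad
\E[1_{\mathcal G}\,s]\leq Cd\,(L^5/R+R^{-\beta})\leq Cd/L^2 .
\]
Since $mh_0R^2=(h+o(1))d$, we get $\E(\mathfrak L-hd)^+=o(d)$. Now apply Lemma \ref{lem:code}.
\end{proof}

For the opposite direction we use squares of area a large multiple of $\log d$. A bounded number of trees carries almost all the information in such a square. A given forest $T$ has only polynomially many subtrees, so it is very unlikely to contain those trees.

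\begin{proposition}\label{prop:lower}
For $0<\eps<h$ there is $c>0$ such that $M_d(e^{(h-\eps)d})\leq e^{-cd/L}$ for large $d$.
\end{proposition}

\begin{proof}
Fix a small $0<\delta<\min(1,h_0/2)$. For a forest $T$, let $G(T)$ be the forest of its $M$ largest trees. Ties are broken by a fixed order, and $G(T)=T$ if there are at most $M$ trees. We claim that $M=M(\delta)$ can be chosen so that, for large $R$,
\begin{equation}\label{eq:spread}
\PP\big(G(T(Q_R))\in\mathcal F\big)\leq\delta/4\quad\text{whenever }|\mathcal F|\leq e^{(h_0-\delta)R^2}.
\end{equation}
At most $M$ roots are $R/\sqrt M$-fat. So the trees outside $G$ have at most $Y(R,R/\sqrt M)$ vertices in total. By Lemma \ref{lem:fat}, for large $M$ this is at most $\delta R^2/10$ outside probability $\delta/8$. The number of forests with $G\in\mathcal F$ and so few remaining vertices is at most $e^{(h_0-\delta/2)R^2}$. By Proposition \ref{prop:limit}, their total probability tends to zero, uniformly in $\mathcal F$. This proves \eqref{eq:spread}.

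Let $R^2=\lambda L$, where $\lambda\geq3M/\delta$ is a large constant. Take squares $Q^1,\dots,Q^m$ from Lemma \ref{lem:pack} with $w=b\sqrt L$. For $\lambda$ large, $mR^2\geq(1-\delta)2\pi d$ and $m\asymp d/L$. The restrictions of $\tilde f$ to these squares are independent. Put $G_i=G(T_{\tilde f}(Q^i))$, and let $\tilde p$ be its law. Call $i$ \emph{good} if
\[
\kappa(\tilde f,Q^i)\geq d^{-30}\quad\text{and}\quad\tilde p(G_i)\leq e^{-(h_0-\delta)R^2}.
\]
At most $e^{(h_0-\delta)R^2}$ values of $G_i$ violate the second condition. By \eqref{eq:spread} and Lemma \ref{lem:compare}, each index is good with probability at least $1-\delta/2$.

Let $\mathcal H$ be the event that at least $(1-\delta)m$ indices are good and that $\|f-\tilde f\|_{C^1}\leq d^{-50}$. By Hoeffding's inequality, $\PP(\mathcal H^c)\leq e^{-\delta^2m/2}+e^{-d}$. On $\mathcal H$, for every good $i$, each tree of $G_i$ is the subtree of a vertex of $T_d$.

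Fix a type $T$ of degree $d$. It has at most $d^2$ vertices, so at most $d^{3M}$ forests can be formed from at most $M$ of its subtrees. The probability that $i$ is good and $G_i$ is one of these forests is at most
\[
d^{3M}e^{-(h_0-\delta)R^2}\leq e^{-(h_0-2\delta)R^2}.
\]
By independence,
\[
\PP(T_d=T,\ \mathcal H)\leq2^m\exp\big(-(1-\delta)(h_0-2\delta)mR^2\big)\leq e^{-(h-\eps/2)d},
\]
if $\delta$ is small enough. Summing over at most $e^{(h-\eps)d}$ types, we obtain
\[
M_d(e^{(h-\eps)d})\leq e^{-\eps d/2}+e^{-\delta^2m/2}+e^{-d}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:AEP}]
We have $0<h<\infty$ by Propositions \ref{prop:limit} and \ref{prop:positive}. At most $e^{(h-\eps)d}$ types have probability at least $e^{-(h-\eps)d}$. So Proposition \ref{prop:lower} gives $\PP(I(T_d)\leq(h-\eps)d)\to0$. As $I\geq0$, this implies $\E(hd-I(T_d))^+=o(d)$. Proposition \ref{prop:upper} completes the proof of the convergence. The other statements follow from it.
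\end{proof}

\section{The most likely isotopy type}\label{sec:likely}

The upper bound in Theorem \ref{thm:likely} is Proposition \ref{prop:lower}. For the lower bound we must find one type of probability at least $e^{-Cd/L}$. We force the polynomial to be positive on a connected net whose holes have area a small multiple of $\log d$. The contents of the holes can then be permuted freely, and most of them are repetitions.

\begin{proof}[Proof of Theorem \ref{thm:likely}]
\emph{Step 1: the net.} Put $r=\sqrt{\eta L}$, where $\eta>0$ is a constant with $16\mu\eta\leq1/20$ and $2\sqrt\eta\leq b$. Constants below may depend on $\eta$. Let $\Omega$ be the set of points of the northern hemisphere at distance at least $2b\sqrt L$ from the equator. We also view it as a subset of $\RP^2$. Let $x_1,\dots,x_m$ be a maximal $r/10$-separated subset of $\Omega$. Then $m\leq Cd/L$.

Take concentric squares of sides $2r$, $2.6r$ and $4r$ centered at $x_j$, and call the largest one $U_j$. Let $E_j$ be the event that $\tilde f>0$ on a simple closed curve $\gamma_j$ in the second square that surrounds the first. By (F1) and Lemma \ref{lem:compare}, $\PP(E_j)\geq c_0>0$. The events $E_j$ are increasing. They depend on the part of the hemisphere at distance at least $b\sqrt L$ from the equator, where the covariance of $\tilde f$ is nonnegative. By (F4), the event $E=\bigcap E_j$ satisfies
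\[
\PP(E)\geq c_0^m\geq e^{-Cd/L}.
\]

The curve $\gamma_j$ surrounds $B(x_j,0.99r)$ and lies in $B(x_j,1.9r)$. Suppose that $r\leq\mathrm{dist}(x_j,x_k)\leq1.9r$. Then the interiors of $\gamma_j$ and $\gamma_k$ overlap and neither contains the other, so the two curves meet. For any two of the points at distance at most $0.3r$, there is a third one at distance in $[r,1.9r]$ from both. Since $\Omega$ is connected, it follows that on $E$ the set $\Gamma=\bigcup\gamma_j$ is connected.

\emph{Step 2: the conditioning is locally harmless.} Let $Z\geq0$ depend only on the restriction of $\tilde f$ to a square $U$ of side at most $4r$. Write $E=E'\cap E''$, where $E'$ is the intersection of those $E_j$ for which $U_j$ is within distance $b\sqrt L$ of $U$ in $\RP^2$. There are boundedly many such $j$, and $E''$ is independent of $Z$. By (F4),
\begin{equation}\label{eq:local}
\E[Z\mid E]\leq\frac{\E Z\cdot\PP(E'')}{\PP(E')\,\PP(E'')}\leq C\,\E Z .
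\end{equation}

Cover $\RP^2$ by $O(d)$ unit squares, of which $O(\sqrt{dL})$ cover the complement of $\Omega$. Let $\mathcal G$ be the event that $\tilde f$ satisfies the conclusion of Lemma \ref{lem:compare}(1) on all these squares and on all the $U_j$. By \eqref{eq:local}, $\PP(\mathcal G\mid E)\to1$.

Put $n_j=|T_{\tilde f}(U_j)|$ and $V=\sum_jn_j1_{\{n_j>L/10\}}$. The variable $N=N(Q_{4r})$ has mean at most $L/20$. So (F2) gives
\[
\E[N1_{\{N>L/10\}}]\leq40\,\mathrm{Var}(N)/L\leq C .
\]
By Lemma \ref{lem:compare}(2), the expectation of $n_j1_{\{L/10<n_j\leq(4r)^4L^5\}}$ is bounded as well. Then \eqref{eq:local} gives $\E[V1_{\mathcal G}\mid E]\leq Cd/L$. For a large constant $C_1$, the event
\[
E^*=E\cap\mathcal G\cap\{V\leq C_1d/L\}
\]
therefore has probability at least $\frac12\PP(E)$.

\emph{Step 3: few types occur on $E^*$.} Call an oval of $\tilde f$ \emph{small} if it lies inside some $\gamma_j$, and \emph{exceptional} otherwise. Exceptional ovals avoid $\Omega$, so on $\mathcal G$ there are at most $d^{2/3}$ of them.

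Let $v$ be a maximal small oval, lying inside $\gamma_j$. An oval surrounding $v$ is exceptional, so it surrounds $\gamma_j$, and hence the connected set $\Gamma$. Conversely, an oval surrounding $\Gamma$ surrounds $v$. So all maximal small ovals have the same parent, or they are all roots. The forest of $\tilde f$ is thus determined by three pieces of data.
\begin{itemize}
\item The forest of exceptional ovals, with this common parent marked if it exists. There are $e^{O(d^{2/3})}$ possibilities.
\item For each tree with at most $L/10$ vertices, the number of maximal small ovals with that subtree. There are at most $4^{L/10+1}\leq\sqrt d$ such trees, and each number is at most $d^2$. This gives $e^{O(\sqrt d\,L)}$ possibilities.
\item The forest formed by the subtrees of the other maximal small ovals. It has at most $V$ vertices, which gives $e^{O(d/L)}$ possibilities.
\end{itemize}
Hence there is a forest $T$ such that, with probability at least $e^{-Cd/L}$, the event $E^*$ holds and $\tilde f$ has forest $T$.

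On $\mathcal G$ we have $|\tilde f|+|\nabla\tilde f|\geq cd^{-30}$ everywhere. If also $\|f-\tilde f\|_{C^1}\leq d^{-50}$, the zero sets of $f$ and $\tilde f$ in $\RP^2$ are isotopic. So $\pi_d(T)\geq e^{-Cd/L}-e^{-d}$, which proves the theorem.
\end{proof}

\section{Higher dimensions}\label{sec:higher}

Formula \eqref{eq:chart} holds in every dimension. It couples $f$ with the Bargmann--Fock field $\Phi$ on $\R^n$ so that, almost surely, $f\to\Phi$ smoothly on compact sets.

\begin{proof}[Proof of Theorem \ref{thm:higher}(1)]
Duminil-Copin, Rivera, Rodriguez and Vanneuville \cite[Corollary 1.2]{DRRV} proved that for $n\geq3$ the set $\{\Phi=0\}$ almost surely has an unbounded component. It follows that each point $x$ is enclosed by only finitely many compact components. Indeed, each of them must meet a segment from $x$ to the unbounded component, and only finitely many components meet a compact set.

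Fix $J$ and $R$. Call a component of $\{f=0\}\subset S^n$ \emph{small} if its diameter is at most $R$. Small components have well-defined interiors and form a forest. Let $K$ be the number of other components. Let $V$ be the number of small components that belong to trees with more than $J$ vertices.

Cover $S^n$ by $O(d^{n/2}R^{-n})$ balls of radius $R/3$. Each component that is not small meets the boundary of one of them. The number of components meeting such a sphere is at most the number of critical points of the restriction of $f$ to it. By Kac--Rice this has expectation $O(R^{n-1})$. Hence
\[
\E K\leq Cd^{n/2}/R .
\]

Next, $V$ is at most the number of critical points of $f$ that are enclosed by a small component of size greater than $J$. By invariance, it suffices to count them in a unit ball $B$. In the coupling above, the number of critical points of $f$ in $B$ converges almost surely to that of $\Phi$. Its expectation converges by Kac--Rice, so the convergence also holds in $L^1$. For large $d$, the small components that enclose a point of $B$ are perturbations of compact components of $\Phi$, of the same sizes. Therefore
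\[
\limsup_{d\to\infty}d^{-n/2}\,\E V\leq C\eps_J,
\]
where $\eps_J$ is the expected number of critical points of $\Phi$ in $B$ that are enclosed by a compact component of size greater than $J$. This number does not depend on $R$. By the first paragraph and dominated convergence, $\eps_J\to0$.

The arrangement consists of a tree with $K$ edges, with a forest of small components attached at each of its $K+1$ vertices. We record this tree. At each vertex, we record the multiplicity of each tree with at most $J$ vertices, and then the forest formed by the larger trees. For every $\delta>0$ we have $2\log(k+2)\leq\delta k+C_\delta$. The expected number of all components is $O(d^{n/2})$. By Lemma \ref{lem:code}, the entropy of the arrangement is at most
\[
C\delta d^{n/2}+C_{\delta,J}\,\E(K+1)+3\,\E V\leq\big(C\delta+C'_{\delta,J}/R+C\eps_J+o(1)\big)d^{n/2}.
\]
Choose $\delta$ small, then $J$ large, then $R$ large. The last assertion follows from Markov's inequality applied to the information.
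\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:higher}(2)]
The proof is a local form of the stability argument of \cite{DL,BKL}, with the precision chosen separately in each ball.

Fix a semialgebraic Whitney stratification of $J^r(S^n,\R^m)$ compatible with $W$. Let $\Sigma\subset J^{r+1}(S^n,\R^m)$ be the set of jets $j^{r+1}q(x)$ for which $j^rq$ is not transversal to the stratification at $x$. We claim that the semialgebraic set $\Sigma$ has codimension at least $n+1$. In a chart, consider the pairs $(x,q)$, where $q$ is a polynomial map of degree at most $2r+3$ and $j^{r+1}q(x)\in\Sigma$. By Sard's theorem, the maps $q$ that occur form a set of positive codimension. By Sard's theorem again, almost every $q$ with a prescribed $(r+1)$-jet at $x$ is transversal away from $x$. So $(x,q)\mapsto q$ is injective on a dense semialgebraic set of pairs. Comparing dimensions proves the claim.

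Cover $S^n$ by $O(d^{n/2})$ unit balls $B$, each with its chart \eqref{eq:chart}. In these charts, the complexity of $\Sigma$ is bounded independently of $d$ and $B$. By \cite[Chapter 5]{YC}, the $\eps$-neighborhood of $\Sigma$ has volume at most $Ck^C\eps^{n+1}$ inside the ball of radius $k\geq1$, for $\eps\leq1$. For large $d$, the jets $j^{r+1}p(x)$ have uniformly bounded densities, and $\|p\|_{C^{r+2}(2B)}$ has uniformly Gaussian tails. Arguing as in Lemma \ref{lem:stable}, the following holds outside probability $C2^{-k/2}$:
\begin{itemize}
\item[(a)] the graph of $j^{r+1}p$ over $B$ stays at distance greater than $2^{-k}$ from $\Sigma$.
\end{itemize}
Truncate the series in \eqref{eq:chart} at degree $Ck$, and round its coefficients to multiples of $2^{-Ck}$ in $[-2^k,2^k]$. This gives a deterministic set $\mathcal N_k$ of functions, with $\log|\mathcal N_k|\leq Ck^{n+1}$, such that outside probability $C2^{-k}$:
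\begin{itemize}
\item[(b)] the $(r+1)$-jet of $p$ on $B$ is within $2^{-k-2}$ of that of an element of $\mathcal N_k$.
\end{itemize}

For each ball, record the least $k\geq1$ for which (a) and (b) hold, together with the element of $\mathcal N_k$. The expected length is bounded for each ball, so the total is $O(d^{n/2})$. If two maps have the same record, the segment between them avoids $\Sigma$ over every ball. By Thom's isotopy lemma, their type-$W$ singular loci are ambient isotopic. Lemma \ref{lem:code} finishes the proof.
\end{proof}

\end{document}
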